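# A short proof of Fang's bijections between bridgeless maps, triangulations and Tamari intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang used labelled "sticky trees" to give direct bijections between bridgeless planar maps, simple triangulations, Tamari intervals and closed flows on forests. We give a short, self-contained proof for the same bijections. The labels of a sticky tree encode a noncrossing partition of its nodes. Gluing the blocks gives the map, and reading them with a stack gives the interval and the flow. Triangulations need a single edge contraction, and their edges are given by a one-line formula.

## 1. Introduction

All maps are planar and rooted, and triangulations have no loops or multiple edges. The number
$$\frac{2}{n(n+1)}\binom{4n+1}{n-1}$$
counts triangulations with $n$ inner vertices (Tutte [12]), bridgeless maps with $n$ edges (Walsh and Lehman [13]), Tamari intervals of size $n$ (Chapoton [4]), and closed flows on forests with $n$ nodes (Chapoton, Châtel and Pons [5]).

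Wormald [15] and Fusy [11] gave recursively defined bijections between the first two families. Bernardi and Bonichon [2] related triangulations to intervals through Schnyder woods. Fang [7] gave the first direct bijection between the first two families, and linked all four to the following trees.

Number the nodes of a plane tree $0,1,\dots,n$ in preorder. Every node counts as its own ancestor and descendant, so the descendants of $u$ form an interval $[u,e(u)]$. A **sticky tree** is a plane tree with integer labels $\ell$ such that, for every node $u$, of depth $d$ say:

1. $0\le \ell(u)\le d$;
2. if $d>0$, some descendant of $u$ has label less than $d$;
3. if a descendant $v$ of $u$ has label $d$, then all nodes of $[u,v]$ have label at least $d$.

The first descendant satisfying (2) is the **certificate** $\kappa(u)$. Let $c(v)$ be the number of non-root nodes with certificate $v$.

**Theorem** (Fang [7, Theorems 3.5 and 3.10, and Section 4]). *Let $n\ge1$.*

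**(A)** *The exploration $\mathsf S$ of §3 is a bijection from bridgeless maps with $n$ edges to sticky trees with $n$ edges. Its inverse is the gluing $\mathsf R$.*

**(B)** *The exploration $\mathsf P$ of §4 is a bijection from triangulations with $n$ inner vertices to sticky trees with $n$ edges. Its inverse is the completion $\mathsf Q$.*

**(C)** *Fix a plane tree with $n$ edges and contour path $E$. Its sticky labellings are in bijection with the Dyck paths $D\le E$ in the Tamari order, by $D={\uparrow}{\downarrow}^{c(1)}\cdots{\uparrow}{\downarrow}^{c(n)}$. They are also in bijection with the closed flows $f$ on the forest obtained by deleting the root, by $f=c-1$.*

*In particular, $\mathsf Q\circ\mathsf S$ is a direct bijection from bridgeless maps to triangulations.*

Later work gives other encodings of Tamari intervals [9] and of planar maps [6, 8]. To my knowledge, the proof in [7] is the only previous proof of this theorem.

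**What is new.** The bijections are Fang's. The contribution is the proof, together with formula (Q) in §4.

- For (A), we recognise condition (3) as a noncrossing condition. This replaces the arguments about separating cycles and the comparison of explorations after each gluing [7, 3.1–3.5]. Gluing a tree along a noncrossing partition is a known device; see Bernardi [1].
- For (B), we match an edge contraction with the removal of the last subtree of the root. This replaces the exploration invariants, the case analysis of crossings and the Euler count [7, 3.6–3.10]. Matching two decompositions is Wormald's method [15], and Fang remarks that his exploration decomposes the triangulation recursively. Here induction serves only to verify the direct constructions.
- For (C), a stack replaces the reduction to decorated trees and the results imported from [10].

Besides elementary plane topology, we use only one outside fact: a triangulation is determined by its graph and its oriented outer triangle, by Whitney's theorem [14]. It allows us to specify $\mathsf Q$ by a list of edges.

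## 2. The labels are a noncrossing partition

Suppose a labelling satisfies (1). The **head** $h(v)$ is the ancestor of $v$ at depth $\ell(v)$. The fibres of $h$ are called **blocks**. The ancestors of a node are ordered in the same way by depth and by number, so (2) and (3) become:

- **(2′)** for each $u\ge1$, some $v\in[u,e(u)]$ has $h(v)<u$;
- **(3′)** if $h(v)\le w\le v$, then $h(v)\le h(w)$.

A partition is **noncrossing** if there are no $x<y<x'<y'$ with $x,x'$ in one block and $y,y'$ in another.

**Lemma 1.** *Taking blocks is a bijection from labellings satisfying (1) and (3) to noncrossing partitions in which the least node of each block is an ancestor of the whole block. The head of a node is the least node of its block.*

*Proof.* Assume (3′). Taking $w=h(v)$ gives $h(h(v))=h(v)$, so $h(v)$ lies in the block of $v$ and is its least node. Suppose $x<y<x'<y'$ with $h(x)=h(x')$ and $h(y)=h(y')$. Then (3′) gives $h(x')\le h(y)$ and $h(y')\le h(x')$, so the four nodes lie in one block.

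Conversely, take such a partition and let $h(v)$ be the least node of the block of $v$. If (3′) failed, $v$ and $w$ would lie in different blocks, and $h(w)<h(v)<w<v$ would be a crossing. ∎

## 3. Bridgeless maps

Record the root of a map by a dangling half-edge, the **stem**, placed just before the root half-edge in clockwise order.

**The exploration $\mathsf S$.** Mark the stem and visit the root vertex through it. A *visit* through a half-edge $g$ scans clockwise the half-edges following $g$ at its vertex.

- At a marked half-edge, the visit ends.
- At an unmarked one, mark both halves of its edge, make a visit through the opposite half, and then resume the scan.

The visits are the nodes of a plane tree, in which children are created from right to left. Label each visit by the depth of the first visit to the same vertex. For a map $M$, this labelled tree is $\mathsf S(M)$.

**The gluing $\mathsf R$.** Let $X$ be a labelled tree satisfying (1) and (3), with a stem above its root. Let $g(v)$ be the half-edge from $v$ to its parent, or the stem if $v=0$. The **fan** $F(v)$ is the clockwise list of half-edges at $v$: first $g(v)$, then those to the children from right to left. The **left corner** of $v$ lies between the end of $F(v)$ and its beginning.

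The complement of $X$ in the sphere is a disc, and the left corners occur in preorder around it. In this disc, draw for each block a star whose tips are the left corners of its nodes. By Lemma 1 the stars can be drawn disjoint. Contracting them gives the planar map $\mathsf R(X)$. A block $v_1<\dots<v_k$ becomes a vertex with clockwise order
$$F(v_1)\,F(v_2)\cdots F(v_k).$$

**Proof of (A).** We show that $\mathsf S$ and $\mathsf R$ are inverse bijections between all maps and all trees satisfying (1) and (3), and then locate the bridges.

*Step 1: $\mathsf S(\mathsf R(X))=X$.* Compare the exploration of $\mathsf R(X)$ with the right-to-left depth-first traversal of $X$. As long as they agree, the visit through $g(v)$ runs through $F(v)$. It then meets $g(v')$, where $v'$ follows $v$ cyclically in its block.

Either $v'>v$, or $v'=h(v)$ is an ancestor of $v$. In both cases the traversal enters $v'$ before it leaves $v$. So $g(v')$ is marked, and the visit ends just when the traversal leaves $v$. The two therefore agree throughout. The first node entered in each block is its head, so the labels agree too.

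*Step 2: $\mathsf S(M)$ satisfies (1) and (3), and $\mathsf R(\mathsf S(M))=M$.* The fan of a visit is a run of consecutive half-edges of $M$, and each marked half-edge belongs to exactly one fan.

Consider the moment when the first visit to a vertex $x$ ends. All visits to $x$ so far were nested in this one, so each has ended at a marked half-edge. The set of marked half-edges at $x$ is thus closed under clockwise succession, and so contains every half-edge at $x$. Hence $x$ is never visited again, and all visits to $x$ descend from the first. By connectivity, it also follows that every edge is traversed. Thus (1) holds, and each block consists of all visits to one vertex.

Now pull each fan slightly away from its vertex $x$, onto a new node joined to $x$ by a short arc. This draws the tree $\mathsf S(M)$ on the sphere, together with disjoint stars joining each vertex to the left corners of its visits. Disjoint stars in a disc cannot have interlacing tips. So the blocks are noncrossing, and (3) holds by Lemma 1. Contracting the stars restores $M$, and this contraction is $\mathsf R$.

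*Step 3: bridges.* The edge from $u$ to its parent is a bridge of $\mathsf R(X)$ exactly when no block meets both $[u,e(u)]$ and its complement. Every block descends from its head, so this means that $h(v)\ge u$ for all $v\in[u,e(u)]$. That is precisely the failure of (2′) at $u$. ∎

## 4. Triangulations

Name the outer vertices of a triangulation $T$ as $a,\rho,\lambda$ in clockwise order, with the root edge going from $\rho$ to $\lambda$. The **core** is $T-\{\lambda,\rho\}$. The **left boundary** $\partial T$ is the clockwise list of neighbours of $\lambda$ in the core, starting with $a$. We allow the bare triangle, which has no inner vertex.

**The exploration $\mathsf P$.** Give label $0$ to the vertices of $\partial T$, put a stem in the outer corner of $a$, and keep only the core. Visit $a$ at depth $0$. A visit to $u$ at depth $d$ scans the remaining edges at $u$ clockwise, starting after the edge or stem of entry and ending on return to it. On scanning $uv$:

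- Let $v=w_0,w_1,\dots$ be the neighbours of $u$ in clockwise order, and let $w=w_i$ be the first labelled one. Give $w_0,\dots,w_{i-1}$ the label $d+1$.
- Delete $uw_1,\dots,uw_i$. Then delete the edges at $w$ that follow the position of $wu$ counterclockwise, until $uv$ is a bridge.
- Visit $v$ at depth $d+1$.

What remains is $\mathsf P(T)$.

**The completion $\mathsf Q$.** Let $X$ be a sticky tree, and let $p(x)$ be the parent of $x$. Add two vertices $\lambda,\rho$, and set $p(0)=\lambda$ and $\kappa(0)=\kappa(n+1)=\rho$. Then $\mathsf Q(X)$ has clockwise outer triangle $0,\rho,\lambda$, and its edges are
$$\{x,\,p(h(x))\},\qquad \{p(x),\,\kappa(x)\},\qquad \{x,\,\kappa(e(x)+1)\}\qquad(0\le x\le n).\tag{Q}$$

This is Fang's construction in closed form. The first two families are the tree edges, his edges of type A, and the edges at $\lambda$. The third consists of his edges of type B and the remaining edges at $\rho$. Indeed, the nodes $x$ with $e(x)+1=v$ form the rightmost branch of the preceding sibling of $v$, if there is one.

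The proof will show that $\mathsf P$ and $\mathsf Q$ are well defined.

### Two decompositions

Take triangulations $T_1,T_2$ and a vertex $w=w_i$ of $\partial T_2=(w_0,\dots,w_k)$. Split the vertex $\lambda$ of $T_2$ into two adjacent vertices: $a$, joined to $\rho,w_0,\dots,w_i$, and $\lambda$, joined to $w_i,\dots,w_k,\rho$. This creates two triangular faces. Take $a\rho\lambda$ as the outer face, and fill $aw\lambda$ with $T_1$, with $w$ in the role of its vertex $\rho$. Call the resulting triangulation $T_1\circ_wT_2$. Its left boundary is $\partial T_1$ followed by $w_i,\dots,w_k$.

**Lemma 2.** *Every triangulation with an inner vertex is uniquely of the form $T_1\circ_wT_2$.*

*Proof.* Let $\rho,w_0,w_1,\dots,\lambda$ be the neighbours of $a$ in clockwise order. There is at least one $w_j$, since otherwise the triangulation is the bare triangle. The last $w_j$ is adjacent to $\lambda$. Let $w$ be the first one adjacent to $\lambda$, and let $T_1$ be the triangulation bounded by $aw\lambda$.

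Erase the interior of $T_1$. The only common neighbours of $a$ and $\lambda$ are now $w$ and $\rho$. So contracting $a\lambda$ and merging the two resulting pairs of parallel edges gives a simple triangulation $T_2$, with outer triangle $w_0\rho\lambda$ and with $w\in\partial T_2$. This procedure and $\circ_w$ undo each other, because in $T_1\circ_wT_2$ the vertex $w$ is the first $w_j$ adjacent to $\lambda$. ∎

For a labelled tree $X$, let $\partial X$ list its nodes of label $0$ in preorder. Take sticky trees $X_1,X_2$ and a node $w=w_i$ of $\partial X_2=(w_0,\dots,w_k)$. Attach $X_2$ as the last subtree of the root of $X_1$. Add $1$ to all labels of $X_2$ except those of $w_i,\dots,w_k$. Call the result $X_1\circ_wX_2$. Its list of zeros is $\partial X_1$ followed by $w_i,\dots,w_k$.

**Lemma 3.** *The tree $X_1\circ_wX_2$ is sticky, and every sticky tree with an edge is uniquely of this form.*

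*Proof.* Let $X$ be any tree with an edge that satisfies (1), as $X_1\circ_wX_2$ does. Let $v$ be the last child of its root. Let $X_2$ be the subtree at $v$ with each label $\ell$ replaced by $\max(\ell-1,0)$, and let $X_1$ be the rest of $X$. Both satisfy (1).

For $d\ge2$, this replacement sends labels below, equal to and above $d$ to labels below, equal to and above $d-1$, respectively. Conditions (2) and (3) are vacuous at a root. Hence they hold in $X$ at all nodes other than $v$ exactly when $X_1$ and $X_2$ are sticky.

At $v$, they say that its subtree contains a label $0$, and that no $0$ precedes a $1$ there. In other words, the zeros of this subtree form a nonempty final segment $w_i,\dots,w_k$ of $\partial X_2$. This says exactly that $X=X_1\circ_{w_i}X_2$. ∎

### Proof of (B)

*Step 1: $\mathsf P$ is a bijection.* We prove by induction that $\mathsf P(T)$ is a sticky tree spanning the core, that $\partial\mathsf P(T)=\partial T$, and that
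$$\mathsf P(T_1\circ_wT_2)=\mathsf P(T_1)\circ_w\mathsf P(T_2).\tag{$*$}$$
The bare triangle gives a single node of label $0$.

Let $T=T_1\circ_wT_2$ with $w=w_i$. Its core consists of the cores of $T_1$ and $T_2$, which are connected by induction. They are joined by $aw_0,\dots,aw_i$ and by the edges from $w$ into the interior of $T_1$. The latter edges immediately follow $wa$ counterclockwise.

The exploration first scans $aw_0$. It gives label $1$ to $w_0,\dots,w_{i-1}$ and deletes exactly the joining edges other than $aw_0$. This leaves the two cores joined by a bridge, and their labelled vertices are those of $\partial T_1$ and $\partial T_2$.

The rules test whether a vertex is labelled, but never read its label. So the rest of the exploration is that of $T_2$, one level deeper and with the bridge as its stem, followed by that of $T_1$. This proves $(*)$. Lemma 3 shows that $\mathsf P(T)$ is sticky. Both $\partial \mathsf P(T)$ and $\partial T$ equal $\partial T_1$ followed by $w_i,\dots,w_k$, which completes the induction.

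If $\mathsf P$ is bijective in sizes below $n$, then it matches the triples $(T_1,T_2,w)$ of total size $n-1$ with the triples $(X_1,X_2,w)$, since it preserves $\partial$. By Lemmas 2 and 3 and $(*)$, it is then bijective in size $n$.

*Step 2: its inverse is $\mathsf Q$.* We show by induction that (Q), applied to $X=\mathsf P(T)$, lists the edges of $T$. For the bare triangle it lists $a\lambda,\lambda\rho,a\rho$.

Let $T=T_1\circ_wT_2$ and $X_j=\mathsf P(T_j)$, and write $w$ for the vertex $\rho$ of $T_1$. The edges of $T$ are $a\rho$, those of $T_1$, and those of $T_2$ with $w_j\lambda$ replaced by $w_ja$ for $j<i$. In $X$, the node following $X_1$ in preorder is $w_0$, with $p(w_0)=a$ and $\kappa(w_0)=w$. So each node lists the same three edges in $X$ as in $X_1$ or $X_2$, with these exceptions:

- for $j<i$, the first edge of $w_j$ is $w_ja$ instead of $w_j\lambda$;
- the second edge of $w_0$ is $aw$ instead of $\lambda\rho$;
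- the root $a$ lists $\lambda\rho$ and $a\rho$ instead of $\lambda w$ and $aw$.

The edge $\lambda w$ is still listed by $w$. So we obtain exactly the edges of $T$. ∎

## 5. Tamari intervals and closed flows

For a Dyck path $D$, let $m_D(u)$ be the number of up steps that precede the down step matched with the $u$-th up step. As in [7], the **Tamari order** is given by $D\le E$ if and only if $m_D(u)\le m_E(u)$ for all $u$. See [3, Proposition 5] for the equivalence with the definition by rotations. The contour path $E$ of a plane tree has $m_E(u)=e(u)$.

A **closed flow** on a forest is an integer function $f\ge-1$ on the nodes whose sum over the descendants of any node is nonnegative, and whose sum over each component is zero.

**Proof of (C).** Fix the tree. A *history* is a process of the following kind. A stack initially contains $0$. At time $v=1,\dots,n$, we push $v$ and then pop $c_v\ge0$ entries, never popping $0$. Call a history *timely* if each $u\ge1$ is popped no later than time $e(u)$. We identify all three families with timely histories.

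*Sticky labellings.* Given a history, let $h(v)$ be the top entry at the end of time $v$, with $h(0)=0$. The stack is increasing, so the history follows the rule "push $v$, then pop all entries greater than $h(v)$".

Now run this rule for an arbitrary function with $0\le h(v)\le v$. An entry $u$ is popped at the first time $w\ge u$ with $h(w)<u$, if there is one. So (3′) says exactly that, for every $v$, the entry $h(v)$ survives time $v$ and hence is then on top. Histories therefore correspond bijectively to such functions satisfying (3′). Condition (2′) says exactly that the history is timely.

In a timely history $h(v)$ is automatically an ancestor of $v$: it survives time $v$, so $h(v)\le v\le e(h(v))$. Thus timely histories correspond to sticky labellings. The entry $u$ is popped at time $\kappa(u)$, so $c_v=c(v)$.

*Dyck paths.* Write a push as $\uparrow$ and a pop as $\downarrow$. The histories that pop all of $1,\dots,n$ become the Dyck paths $D$ of length $2n$, and $u$ is popped at time $m_D(u)$. So being timely means $m_D\le m_E$, that is, $D\le E$.

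*Flows.* Put $c_v=f(v)+1$. Closed flows become the sequences of nonnegative integers with sum $n$ such that
$$c_u+\dots+c_{e(u)}\ \ge\ e(u)-u+1\qquad(1\le u\le n).$$
A timely history satisfies these conditions, since every node of $[u,e(u)]$ is popped at a time in that interval.

Conversely, assume the conditions. Each final segment $[v+1,n]$ is a disjoint union of intervals $[u,e(u)]$. Hence $c_1+\dots+c_v\le v$, and the sequence defines a history. If $u$ survived time $e(u)$, only the $e(u)-u$ entries pushed after it could have been popped during $[u,e(u)]$, contrary to the inequality. So the history is timely. ∎

Letting the tree vary gives the bijections with all Tamari intervals and all closed flows of size $n$. Keeping it fixed recovers [5, Theorem 4.1]: the paths below $E$ are as numerous as the closed flows on the corresponding forest.

## 6. An example

Take the tree with edges $01,12,13,34$ and labels $(0,1,1,1,0)$. Its blocks are $\{0,4\}$ and $\{1,2,3\}$, so the map is a double edge with two loops at the non-root vertex.

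The certificates of $1,2,3,4$ are $4,2,3,4$. The flow is therefore $(-1,0,0,1)$, and the interval is
$${\uparrow\uparrow\downarrow\uparrow\downarrow\uparrow\downarrow\downarrow}\ \le\ {\uparrow\uparrow\downarrow\uparrow\uparrow\downarrow\downarrow\downarrow}.$$
Formula (Q) gives the fifteen edges of the triangulation:
$$0\lambda,\ \lambda\rho,\ 0\rho;\qquad 10,\ 04,\ 1\rho;\qquad 20,\ 12,\ 23;\qquad 30,\ 13,\ 3\rho;\qquad 4\lambda,\ 34,\ 4\rho.$$
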